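\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=2.75cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\la{\langle}
\def\ra{\rangle}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\title[Solutions of $x^n=1$ and sectional rank]
{On the number of solutions of $x^n=1$ in finite groups of given sectional rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest power of a prime $p$ that divides the number of
solutions of $x^p=1$ in every finite group of sectional $p$-rank $r$. It is
$p^{\,r-\lfloor r/p\rfloor}$. In particular, a finite group of sectional
$2$-rank $r$ has $-1$ involutions modulo $2^{\lceil r/2\rceil}$. For odd $p$
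we solve the same problem for every equation $x^n=1$. We also obtain
divisibility theorems for roots of conjugacy classes and for numbers of
homomorphisms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The problem considered here goes back to a theorem of Frobenius. For a finite
group $G$ and a positive integer $n$, put
$$
t_n(G)=|\{x\in G : x^n=1\}|.
$$
Frobenius~\cite{F} proved that $\gcd(n,|G|)$ divides $t_n(G)$. Thus a prime
divisor $p$ of $|G|$ divides $t_p(G)$, and much later work asks when a higher
power of $p$ does. For a $p$-group $G$ the classical answers are as follows.
\smallskip

\begin{itemize}
\setlength{\itemsep}{0.4\baselineskip}
\item $p^2 \mid t_p(G)$ if $p$ is odd and $G$ is not cyclic
(Kulakoff~\cite{K}).
\item $4 \mid t_2(G)$ if $G$ is neither cyclic nor of maximal class (Alperin,
Feit and Thompson, see \cite[Theorem~4.9]{I}).
\item $p^{p-1} \mid t_p(G)$ if $G$ is irregular (P.~Hall~\cite{Ha}).
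\item $p^{p} \mid t_p(G)$ if $G$ is irregular and not of maximal class
(Berkovich and Blackburn, see \cite{Bl} and \cite[\S13]{Be}).
\end{itemize}
\smallskip

Hall~\cite{Ha} also treated groups that are not of prime power order, and
Herzog completed the picture modulo $p^2$.

\begin{thm}\label{Herzog}
{\rm (\cite{He}).}
Let $G$ be a finite group of order divisible by a prime $p$. Then $p^2$ divides
$t_p(G)$, unless a Sylow $p$-subgroup of $G$ is cyclic, generalized quaternion,
dihedral or quasidihedral.
\end{thm}

For a fixed prime, all of these moduli are bounded. Unbounded moduli have been
obtained for particular families, where generating functions are available.
For the symmetric group $S_k$, the number $t_p(S_k)$ is divisible by
\begin{equation}\label{eq:sym}
p^{\lfloor k/p\rfloor-\lfloor k/p^2\rfloor}
\end{equation}
(see \cite{CHM} for $p=2$, and \cite{IOTY} and its references in general).
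Related results on alternating groups and on homomorphisms into $S_k$ are in
\cite{KST,KM}.

Recall that the {\em sectional $p$-rank} of $G$ is the largest $r$ such that
$G$ has an elementary abelian section of order $p^r$. Equivalently, it is the
maximum of the minimal number of generators $d(H)$ over the $p$-subgroups $H$
of $G$. The exceptions in Theorem~\ref{Herzog} have sectional $p$-rank at most
$2$. This leads to the following problem: {\em which power of $p$ must divide
$t_p(G)$ when $G$ has sectional $p$-rank $r$?} For odd $p$, the inequality
$t_p(G)\ge p^r$ follows from a theorem of Laffey~\cite{L}. However, we know of
no earlier result showing even that the power of $p$ dividing $t_p(G)$ tends to
infinity with $r$. Our first theorem solves the problem for all $p$ and $r$.

\begin{thm}\label{main}
Let $p$ be a prime and let $G$ be a finite group of sectional $p$-rank $r$.
Then
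$$
t_p(G)\equiv 0 \pmod{p^{\,r-\lfloor r/p\rfloor}}.
$$
For all $p$ and $r$, there is a $p$-group of sectional rank $r$ for which no
higher power of $p$ divides $t_p(G)$.
\end{thm}

We write $v_p$ for the $p$-adic valuation, with $v_p(p)=1$ and
$v_p(0)=\infty$. Theorem~\ref{main} is the case $n=p$ of parts (c) and (d) of
the next result.

\begin{thm}\label{general}
Let $p$ be a prime divisor of a positive integer $n$, and let $q=p^a$ be the
largest power of $p$ dividing $n$. Let $r\ge 0$, and put
$$
\mu=\min\big\{\,r,\ r-\lfloor r/q\rfloor+a-1\,\big\}.
$$
Let $G$ be a finite group of sectional $p$-rank $r$.
\begin{enumerate}[{\rm (a)}]
\setlength{\itemsep}{0.4\baselineskip}
\item For every conjugacy class $K$ of $G$, the number of $x\in G$ with
$x^n\in K$ is divisible by $p^{\,r-\lfloor r/q\rfloor}$.
\item If a finitely generated group $F$ has a cyclic quotient of order $n$,
then $|\Hom(F,G)|$ is divisible by $p^{\,r-\lfloor r/q\rfloor}$.
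\item If $p$ is odd or $a=1$, then $t_n(G)$ is divisible by $p^\mu$.
\item There is a $p$-group $P$ of sectional rank $r$ with $v_p(t_n(P))=\mu$.
\end{enumerate}
\end{thm}

\begin{rem}
The group $S_k$ has an elementary abelian subgroup of order
$p^{\lfloor k/p\rfloor}$. Theorem~\ref{main} therefore gives the divisor
\eqref{eq:sym}, and it does so for every finite group with such a subgroup.
Part (b) of Theorem~\ref{general} may be compared with Yoshida's theorem
\cite{Y} that $\gcd(|F|,|G|)$ divides $|\Hom(F,G)|$ for finite abelian $F$.
For fixed $F$, that divisor is bounded, whereas the one in (b) is not.
\end{rem}

\begin{rem}\label{r:gap}
If $p=2$ and $4\mid n$, we do not determine the least possible value of
$v_2(t_n(G))$ exactly. By (a) and (d), it lies between $r-\lfloor r/q\rfloor$
and $\mu$. These bounds differ by at most $a-1$, whatever the value of $r$.
\end{rem}

\begin{rem}
The proof uses two known reductions. One is the partition of a group from
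Brauer's proof of the Frobenius theorem \cite{Br}. The other is the passage to
a subgroup of class at most $2$, which is due to Thompson and Laffey and was
put in general form by Gonz\'alez-S\'anchez and Klopsch~\cite{GK}. They leave
us with a sum of quadratic Gauss sums. The new step is Lemma~\ref{L:coset},
which expresses the size of each Gauss sum through the norm map of an auxiliary
module.
\end{rem}

Section~\ref{sec:known} collects the known tools. In Section~\ref{sec:lemmas}
we count solutions in cosets and double cosets, and Theorem~\ref{general} is
deduced in Section~\ref{sec:proof}. Some consequences are discussed in
Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:known}

Apart from $F$ in Theorem~\ref{general}(b), the groups under consideration are
finite. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The cyclic group of
order $k$ is $\Z_k$.

Fix a prime $p$. Put $e=p$ if $p$ is odd and $e=4$ if $p=2$. For a $p$-group
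$H$, define
$$
H^*=H'\la h^e : h\in H\ra \quad\text{and}\quad \omega(H)=\log_p|H:H^*|.
$$
Thus $H/H^*$ is the largest abelian quotient of $H$ of exponent dividing $e$,
and $\omega(H)\ge d(H)$. If $D\le H$, then $D^*\le D\cap H^*$ and
$D/(D\cap H^*)\cong DH^*/H^*$. Hence
\begin{equation}\label{eq:index}
\omega(D)\ge\log_p|D:D\cap H^*|\ge\omega(H)-\log_p|H:D|.
\end{equation}

The three propositions below are known. Their proofs are short, so we include
them.

\begin{prop}\label{class2}
{\rm (cf.\ \cite{L} and \cite[Lemma~3.1 and Theorem~3.3]{GK})}
Every $p$-group $H$ has a subgroup $L$ such that $\omega(L)\ge\omega(H)$ and
$L^*\le Z(L)$.
\end{prop}

\begin{proof}
Choose $L\le H$ of least order with $\omega(L)\ge\omega(H)$. The elements of
order dividing $e$ in $L/L'$ form a subgroup of order $|L:L^*|$. By minimality
this subgroup is all of $L/L'$, so $L^*=L'$.

Suppose that $\gamma_3(L)\ne1$. Choose $M\trianglelefteq L$ of index $p$ in
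$\gamma_3(L)$, and put
$$
P=L/M,\qquad C=C_P(P'),\qquad Z=P'\cap Z(P).
$$
The group $\gamma_3(P)$ is central of order $p$. Commutation is a
bimultiplicative map $P'\times P\to\gamma_3(P)$ with kernels $Z$ and $C$, so
$|P:C|=|P':Z|>1$. The three subgroups lemma gives $C'\le Z$.

Let $c\in C$ and $y\in P$. Since $y^e\in P'$ and $p$ divides $e(e-1)/2$, we have
$$
1=[c,y^e]=[c,y]^e[c,y,y]^{e(e-1)/2}=[c,y]^e=[c^e,y].
$$
As $c^e\in P'$, it follows that $c^e\in Z$. Thus $C/Z$ is abelian of exponent
dividing $e$, and its order is $|P:P'|=|L:L^*|$. The preimage of $C$ in $L$
contradicts the choice of $L$.
\end{proof}

For $H\le G$ and $x\in G$, let $H_x=\bigcap_{i\in\Z}H^{x^i}$. This is the
largest subgroup of $H$ normalized by $x$. We call the cosets $H_xx$ the
{\em $H$-cells} of $G$.

\begin{prop}\label{cells}
{\rm (cf.\ \cite{Br,BKV})}
The $H$-cells form a partition of $G$, and $H$ permutes them by conjugation.
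If $y\in H_xx$, then $H_y=H_x$. The stabilizer of $H_xx$ in $H$ is $H_x$.
\end{prop}

\begin{proof}
An element $y\in H_xx$ normalizes $H_x$, so $H_x\le H_y$. Then $x\in H_yy$, and
by symmetry $H_y=H_x$ and $H_yy=H_xx$. Thus the cells partition $G$. They are
permuted by $H$ because $(H_x)^h=H_{x^h}$ for $h\in H$.

The stabilizer $L$ of $H_xx$ in $H$ contains $H_x$. If $h\in L$, then
$h^{-1}xhx^{-1}\in H_x$, so $xhx^{-1}\in hH_x\subseteq L$. Therefore $x$
normalizes $L$, and $L=H_x$.
\end{proof}

The prime $p$ is totally ramified in every field generated by a root of unity
of $p$-power order. Hence $v_p$ extends uniquely to such a field, and the
extension is invariant under complex conjugation.

\begin{prop}\label{Gauss}
Let $U$ be an abelian $p$-group, and let $f$ be a function from $U$ to the
complex roots of unity of $p$-power order. Suppose that
$$
f(u+w)=f(u)f(w)b(u,w)\qquad(u,w\in U),
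$$
where $b$ is a character in each variable. Let $R$ be the subgroup of all
$u\in U$ such that $b(u,w)=1$ for every $w\in U$. Then
$$
v_p\Big(\sum_{u\in U}f(u)\Big)\ge\tfrac12\log_p\big(|U|\,|R|\big).
$$
\end{prop}

\begin{proof}
Denote the sum by $S$. Then
$$
S\overline S=\sum_{u,w\in U}f(u+w)\overline{f(w)}
=\sum_{u\in U}f(u)\sum_{w\in U}b(u,w)=|U|\sum_{u\in R}f(u).
$$
The restriction of $f$ to $R$ is a character, so $S\overline S$ equals $0$ or
$|U|\,|R|$. Finally, $v_p(S)=v_p(\overline S)$.
\end{proof}

\section{Preparatory lemmas}\label{sec:lemmas}

In this section and the next, $n=qm$, where $q=p^a>1$ and $p\nmid m$. By a
{\em module} we mean a finite abelian group $W$ of exponent dividing $e$,
together with an automorphism $\beta$ such that $\beta^n=1$. Its {\em norm map}
is
$$
N=1+\beta+\cdots+\beta^{n-1}.
$$
For odd $p$, a module is a vector space over $\GF(p)$. The character group
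$\widehat W$ is a module under $(\beta\varphi)(w)=\varphi(\beta^{-1}w)$.

The first lemma shows that the image of the norm map is small.

\begin{lem}\label{L:norm}
Let $W$ be a module, and let $|NW|=p^f$.
\begin{enumerate}[{\rm (i)}]
\item We have $qf\le\log_p|W|$.
\item If $p$ is odd and $a\ge2$, then $(\beta^{n/p}-1)^2$ has rank at least
$3f$ on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W_0=(1+\beta^q+\cdots+\beta^{q(m-1)})W$. Then $\beta^q$ is trivial on
$W_0$, and
$$
NW=(1+\beta+\cdots+\beta^{q-1})W_0.
$$

\noindent{\bf Case 1.} $p$ is odd.\
Here $(\beta-1)^qW_0=0$ and $NW=(\beta-1)^{q-1}W_0$. Thus $f$ is the number of
Jordan blocks of size $q$ of $\beta$ on $W_0$, which gives (i). On such a
block, $\beta^{n/p}-1=(\beta^m-1)^{q/p}$ is the product of $(\beta-1)^{q/p}$
and an invertible polynomial in $\beta$. Its square therefore has rank
$q-2q/p=p^{a-1}(p-2)$ on the block. This is at least $3$ when $a\ge2$, and (ii)
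follows.
\medskip

\noindent{\bf Case 2.} $p=2$.\
Let $A$ be a finite abelian group with $4A=0$, and let $\gamma$ be an
automorphism of $A$ with $\gamma^2=1$. We claim that
\begin{equation}\label{eq:half}
|(1+\gamma)A|^2\le|A|.
\end{equation}
Put $y=1+\gamma$ and $B=yA+2A$. Since $y^2=2y$, we have $yB=2yA$, and so
$$
|A:B|\ge|yA:2yA|.
$$
Next, $y$ maps $2A$ onto $2yA$. It annihilates $2A\cap yA$, because $y$ acts as
$2$ on $yA$ and $4A=0$. Hence
$$
|B:yA|=|2A:2A\cap yA|\ge|2yA|.
$$
Multiplying the two inequalities gives $|A:yA|\ge|yA|$, as claimed.

Now put $W_i=(1+\beta^{q/2^i})W_{i-1}$ for $1\le i\le a$. By induction,
$\beta^{q/2^i}$ is trivial on $W_i$. Thus \eqref{eq:half} gives
$|W_i|^2\le|W_{i-1}|$ for each $i$. Since $W_a=NW$, we obtain (i).
\end{proof}

We turn to the number of solutions in a single coset.

\begin{lem}\label{L:coset}
Let $D$ be a $p$-subgroup of a group $G$ with $D^*\le Z(D)$. Let $x\in N_G(D)$
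be such that $x^n$ centralizes $D$, and put
$$
T=|\{y\in Dx : y^n=x^n\}|.
$$
Regard $V=D/D^*$ as a module under $\beta(h)=xhx^{-1}$. Then there is a module
$W$, containing $\widehat V$ as a submodule with quotient $V$, such that
\begin{equation}\label{eq:T}
v_p(T)\ge\omega(D)-\tfrac12\log_p|NW|.
\end{equation}
In particular, $v_p(T)\ge(1-1/q)\,\omega(D)$.
\end{lem}

\begin{proof}
Put $Z=D^*$, and write $V$ additively. For $h\in D$, let
$$
\nu(h)=h\,\beta(h)\cdots\beta^{n-1}(h).
$$
Then $(hx)^n=\nu(h)x^n$, so $T$ is the number of $h\in D$ with $\nu(h)=1$.
Commutators are central in $D$, and therefore
\begin{equation}\label{eq:collect}
\nu(hk)=\nu(h)\nu(k)\prod_{0\le i<j<n}[\beta^i(k),\beta^j(h)]
\qquad(h,k\in D).
\end{equation}
In particular, $\nu(hz)=\nu(h)\nu(z)$ for $z\in Z$, and $\nu$ restricts to an
endomorphism of $Z$.

We first write $T$ as a sum of Gauss sums. Let $U$ be the kernel of $N$ on $V$,
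so that $\nu(h)\in Z$ if and only if $hZ\in U$. Let $\Lambda$ be the group of
characters of $Z$ that are trivial on $\nu(Z)$. For $\lambda\in\Lambda$, the
rule $f_\lambda(hZ)=\lambda(\nu(h))$ defines a function on $U$. A coset
$hZ\in U$ contains $|Z:\nu(Z)|=|\Lambda|$ solutions of $\nu=1$ if
$\nu(h)\in\nu(Z)$, and none otherwise. By orthogonality,
$$
T=\sum_{\lambda\in\Lambda}S_\lambda,\qquad\text{where}\quad
S_\lambda=\sum_{u\in U}f_\lambda(u).
$$

Fix $\lambda\in\Lambda$ with $v_p(S_\lambda)$ least. Commutation induces a map
$V\times V\to Z$ that is a homomorphism in each variable. For $v,w\in V$, put
$$
c(v,w)=\lambda([v,w])\quad\text{and}\quad
b(v,w)=\prod_{0\le i<j<n}c(\beta^iv,\beta^jw).
$$
By \eqref{eq:collect}, $f_\lambda(u+w)=f_\lambda(u)f_\lambda(w)b(u,w)$ for
$u,w\in U$. With $R\le U$ as in Proposition~\ref{Gauss}, we obtain
\begin{equation}\label{eq:UR}
v_p(T)\ge v_p(S_\lambda)\ge\tfrac12\log_p\big(|U|\,|R|\big).
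\end{equation}
Also, since $\lambda$ is trivial on $\nu(Z)$,
\begin{equation}\label{eq:cycle}
\prod_{i=0}^{n-1}c(\beta^iv,\beta^iw)=\lambda\big(\nu([v,w])\big)=1
\qquad(v,w\in V).
\end{equation}

Next we construct $W$. As a group, $W=V\times\widehat V$, and its automorphism
is
$$
\beta(v,\varphi)=\big(\beta v,\ \beta(\varphi\cdot c(v,\,\cdot\,))\big).
$$
Induction on $j$ shows that $\beta^j(v,\varphi)=(\beta^jv,\varphi_j)$, where
\begin{equation}\label{eq:power}
\varphi_j(w)=\varphi(\beta^{-j}w)\prod_{i=0}^{j-1}c(\beta^iv,\beta^{i-j}w).
\end{equation}
Taking $j=n$ and using \eqref{eq:cycle}, we see that $\beta^n=1$ on $W$. Thus
$W$ is a module, with submodule $\widehat V$ and quotient $V$.

Multiply \eqref{eq:power} over $0\le j<n$. For fixed $i$, the map
$j\mapsto n+i-j$ permutes $\{i+1,\ldots,n-1\}$. It follows that
$$
N(v,\varphi)=\big(Nv,\ (\varphi\circ N)\cdot b(v,\,\cdot\,)\big).
$$
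The projection of $NW$ to $V$ has image $NV$, of order $|V:U|$. Its kernel
consists of the characters $(\varphi\circ N)\cdot b(u,\,\cdot\,)$ with $u\in U$
and $\varphi\in\widehat V$. The characters $\varphi\circ N$ are exactly the
$|V:U|$ characters of $V$ that are trivial on $U$. The characters
$b(u,\,\cdot\,)$, $u\in U$, have exactly $|U:R|$ different restrictions to $U$.
Consequently,
$$
|NW|=|V:U|^2\,|U:R|=\frac{|V|^2}{|U|\,|R|}.
$$
Together with \eqref{eq:UR}, this proves \eqref{eq:T}. The last assertion
follows from Lemma~\ref{L:norm}(i), since $\log_p|W|=2\omega(D)$.
\end{proof}

The two reductions of Section~\ref{sec:known} now remove the assumptions on the
nilpotency class and on the normalizer.

\begin{lem}\label{L:double}
Let $H$ be a $p$-subgroup of a group $G$, let $g\in C_G(H)$, and let
$X\subseteq G$ satisfy $HXH=X$. Then
$$
v_p\big(|\{x\in X : x^n=g\}|\big)\ge(1-1/q)\,\omega(H).
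$$
\end{lem}

\begin{proof}
The hypotheses pass to subgroups of $H$. By Proposition~\ref{class2}, we may
therefore assume that $H^*\le Z(H)$. Then $D^*\le Z(D)$ for every $D\le H$.

The set $X$ is a union of $H$-cells, and the set of solutions in $X$ is
invariant under conjugation by $H$. Let $x\in X$ be a solution, put $D=H_x$,
and let $T$ be the number of solutions in $Dx$. By Proposition~\ref{cells}, the
$H$-conjugates of the cell $Dx$ contain $|H:D|\,T$ solutions altogether.
Lemma~\ref{L:coset} and \eqref{eq:index} give
\begin{equation}\label{eq:orbit}
v_p\big(|H:D|\,T\big)\ge\log_p|H:D|+(1-1/q)\,\omega(D)\ge(1-1/q)\,\omega(H).
\end{equation}
Summing over the orbits of cells proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{sec:proof}

\subsection{Divisibility}\label{ss:div}
Choose a $p$-subgroup $H$ of $G$ with $\omega(H)\ge r$. By
Proposition~\ref{class2}, we may assume that $H^*\le Z(H)$. Note that
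$$
r-\lfloor r/q\rfloor=\lceil(1-1/q)r\rceil.
$$
For (a) and (b) it is therefore enough to bound the valuation below by
$(1-1/q)r$. By \eqref{eq:index}, every $D\le H$ satisfies
\begin{equation}\label{eq:sub}
\log_p|H:D|+(1-1/q)\,\omega(D)\ge(1-1/q)r.
\end{equation}

(a): Split $K$ into orbits under conjugation by $H$. Let $g\in K$ and
$D=C_H(g)$. The orbit of $g$ contributes
$$
|H:D|\cdot|\{x\in G : x^n=g\}|
$$
to the number in question. Apply Lemma~\ref{L:double} to $D$ with $X=G$, and
use \eqref{eq:sub}.
\medskip

(b): As is usual in this subject (cf.\ \cite{AY,BKV}), we sort homomorphisms by
their restrictions to a normal subgroup. Let $F/F_0$ be cyclic of order $n$,
generated by $sF_0$. Fix $\theta\in\Hom(F,G)$, and put
$$
\psi=\theta|_{F_0},\qquad C=C_G(\psi(F_0)),\qquad D=H\cap C,\qquad
g=\psi(s^n).
$$
Through the image of $s$, the extensions of $\psi$ to $F$ correspond
bijectively to the elements $x\in G$ such that
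$$
x^n=g\quad\text{and}\quad\psi(y)^x=\psi(y^s)\ \text{ for all }y\in F_0.
$$
The second condition says that $x$ lies in $X=C\theta(s)$. Since $\theta(s)$
normalizes $C$, we have $DXD=X$. Moreover, $D$ centralizes $g$. By
Lemma~\ref{L:double}, the number of extensions has valuation at least
$(1-1/q)\,\omega(D)$. The $|H:D|$ conjugates of $\psi$ under $H$ all have the
same number of extensions, so (b) follows from \eqref{eq:sub}.
\medskip

(c): For $a=1$, this is (a) with $K=\{1\}$. Assume from now on that $p$ is odd
and $a\ge2$.

Let $Y=\{x\in G : x^n=1\}$. For $x\in Y$, let $Y_x$ be the set of elements of
$Y$ that lie in some $H$-conjugate of the cell $H_xx$. The sets $Y_x$ partition
$Y$, and \eqref{eq:orbit} gives
$$
v_p(|Y_x|)\ge(1-1/q)r.
$$

Let $\Gamma$ be the multiplicative group of residues $k$ modulo $n$ with
$k\equiv1\pmod{pm}$. It is cyclic of order $p^{a-1}$, and its unique subgroup
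of order $p$ is generated by $1+n/p$. The group $\Gamma$ acts on $Y$ by
$x\mapsto x^k$. This action commutes with conjugation. Also $H_{x^k}=H_x$, and
the $k$th power map takes $Y\cap H_xx$ onto $Y\cap H_xx^k$. Hence $\Gamma$
permutes the sets $Y_x$.

The number of elements in the union of a regular $\Gamma$-orbit of these sets
has valuation at least $a-1+\lceil(1-1/q)r\rceil\ge\mu$. Every other set $Y_x$
is fixed by $k=1+n/p$. It suffices to show that $p^r$ divides $|Y_x|$ for such
a set.

Put $D=H_x$, and let $T$, $V$ and $W$ be as in Lemma~\ref{L:coset}, so that
$|Y_x|=|H:D|\,T$. There is an $h\in H$ with $(Dx)^h=Dx^k$. By
Proposition~\ref{cells}, $D^h=H_{x^h}=H_{x^k}=D$. Thus $y\mapsto hyh^{-1}$
induces an automorphism $\eta$ of $V$. Since $D$ acts trivially on $V$, we have
$$
\eta^{-1}\beta\eta=\beta^k\quad\text{on }V.
$$

Put $\delta=\log_p|D\cap H^*:D^*|$. As $H'\le H^*$, the images of $\eta-1$ and
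$\eta^{-1}-1$ lie in $(D\cap H^*)/D^*$. Both maps therefore have rank at most
$\delta$. The identity
$$
\beta^k-\beta=(\eta^{-1}-1)\beta\eta+\beta(\eta-1)
$$
shows that $\tau=\beta^{n/p}-1$ has rank at most $2\delta$ on $V$. By duality,
the same holds on $\widehat V$. Thus $\tau W\cap\widehat V$ has codimension at
most $2\delta$ in $\tau W$, and its image under $\tau$ has dimension at most
$2\delta$. It follows that $\tau^2$ has rank at most $4\delta$ on $W$.

By Lemma~\ref{L:norm}(ii), $\log_p|NW|\le4\delta/3\le2\delta$. Now \eqref{eq:T}
and \eqref{eq:index} yield
$$
v_p(T)\ge\omega(D)-\delta=\log_p|D:D\cap H^*|\ge r-\log_p|H:D|.
$$
Hence $p^r$ divides $|Y_x|$, and (c) is proved.

\subsection{Sharpness}
It remains to prove (d). Observe that $t_n(P)=t_q(P)$ for every $p$-group $P$.
If $\mu=r$, take $P=\Z_p^r$. Otherwise $\ell=\lfloor r/q\rfloor\ge1$ and
$\mu=r-\ell+a-1$. In this case, let
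$$
Q=\Z_p^\ell\wr\Z_q=A\rtimes\la z\ra\quad\text{and}\quad
P=Q\times\Z_p^{\,r-\ell q},
$$
where $A\cong\Z_p^{\ell q}$ is the base group of the regular wreath product.
The automorphism $\beta$ of $A$ induced by $z$ has $\ell$ Jordan blocks, each
of size $q$.

We first check the rank. Let $B\le Q$ with $B\not\le A$, and choose $y\in B$
that generates $B$ modulo $B_0=B\cap A$. Then
$$
d(B)\le1+\dim B_0/[B_0,y]=1+\dim C_{B_0}(y)\le1+\ell q/p\le\ell q.
$$
Hence $Q$ has sectional rank $\ell q$, and $P$ has sectional rank $r$.

The solutions of $x^q=1$ in the coset $Az^j$ correspond to the kernel of
$$
1+\beta^j+\cdots+\beta^{j(q-1)}=(\beta^j-1)^{q-1}
$$
on $A$. This map is zero if $p\mid j$, and it has rank $\ell$ otherwise.
Therefore
$$
t_q(Q)=p^{a-1}p^{\ell q}+(p-1)p^{a-1}p^{\ell q-\ell}
=p^{\ell q-\ell+a-1}\,(p^\ell+p-1).
$$
The last factor is prime to $p$. Thus $v_p(t_n(P))=r-\ell+a-1=\mu$.
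Theorem~\ref{general} is proved, and Theorem~\ref{main} with it. \qed

\section{On groups in which $t_p(G)$ has small valuation}\label{sec:5}

Theorem~\ref{Herzog} restricts the Sylow $p$-subgroups of a group whose number
of elements of order $p$ is not congruent to $-1$ modulo $p^2$.
Theorem~\ref{main} gives the exact restriction on their rank for every modulus.

\begin{prop}\label{P:rank}
Let $k\ge0$. Suppose that the number of elements of order $p$ in $G$ is not
congruent to $-1$ modulo $p^{k+1}$. Then every $p$-subgroup of $G$ can be
generated by $\lfloor pk/(p-1)\rfloor$ elements. This bound is attained for all
$p$ and $k$.
\end{prop}

\begin{proof}
The hypothesis says that $v_p(t_p(G))\le k$. By Theorem~\ref{main}, such a
group of sectional $p$-rank $r$ exists if and only if
$\lceil(1-1/p)r\rceil\le k$, that is, $r\le pk/(p-1)$.
\end{proof}

For $p=2$, the argument also detects abelian sections of exponent $4$.

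\begin{prop}\label{P:four}
If $G$ has an abelian section of order $2^s$ and exponent dividing $4$, then
the number of involutions in $G$ is congruent to $-1$ modulo
$2^{\lceil s/2\rceil}$.
\end{prop}

\begin{proof}
The section is a quotient of some $2$-subgroup $H$ of $G$, and
$\omega(H)\ge s$. Apply Lemma~\ref{L:double} with $n=2$, $g=1$ and $X=G$.
\end{proof}

\begin{rem}
Let $E$ be a maximal elementary abelian normal subgroup of a $2$-group $P$. Put
$|E|=2^k$ and $C=C_P(E)$. The solutions of $x^2=1$ in $C$ form a union of
cosets of $E$, and $P$ permutes these cosets by conjugation. A fixed coset
$xE\ne E$ would give a larger elementary abelian normal subgroup $\la E,x\ra$.
The number of cosets is therefore odd, so $v_2(t_2(C))=k$. By
Proposition~\ref{P:four}, every abelian section of $C$ of exponent dividing $4$
has order at most $|E|^2$. For elementary abelian sections, this recovers the
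known bound $2k$ on the sectional rank of $C$, which is obtained in \cite{HPPS}
from work of MacWilliams and Sambale.
\end{rem}

\begin{rem}
Sections of exponent $4$ also explain why our proof leaves the gap described in
Remark~\ref{r:gap}. Subsection~\ref{ss:div} uses only the inequality
$\omega(H)\ge r$. For $\ell\ge1$, the group $G=\Z_4^\ell\wr\Z_2$ has a subgroup
$H$ with $\omega(H)=4\ell$, while
$$
t_4(G)=16^\ell+8^\ell=2^{3\ell}(2^\ell+1).
$$
Under that weaker hypothesis, the exponent $r-\lfloor r/4\rfloor$ for $n=4$
therefore cannot be raised.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AY} T.~Asai and T.~Yoshida, $|\Hom(A,G)|$, II,
{\em J. Algebra} {\bf 160} (1993), 273--285.

\bibitem{Be} Y.~Berkovich, {\em Groups of Prime Power Order}, Vol.~1,
de Gruyter, Berlin, 2008.

\bibitem{Bl} N.~Blackburn, Note on a paper of Berkovich,
{\em J. Algebra} {\bf 24} (1973), 323--334.

\bibitem{Br} R.~Brauer, On a theorem of Frobenius,
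{\em Amer. Math. Monthly} {\bf 76} (1969), 12--15.

\bibitem{BKV} E.~K.~Brusyanskaya, A.~A.~Klyachko and A.~V.~Vasil'ev, What do
Frobenius's, Solomon's, and Iwasaki's theorems on divisibility in groups have
in common?, {\em Pacific J. Math.} {\bf 302} (2019), 437--452.

\bibitem{CHM} S.~Chowla, I.~N.~Herstein and W.~K.~Moore, On recursions
connected with symmetric groups~I, {\em Canad. J. Math.} {\bf 3} (1951),
328--334.

\bibitem{F} G.~Frobenius, Verallgemeinerung des Sylow'schen Satzes,
{\em Sitzungsber. K\"onigl. Preuss. Akad. Wiss. Berlin} (1895), 981--993.

\bibitem{GK} J.~Gonz\'alez-S\'anchez and B.~Klopsch, On $w$-maximal groups,
{\em J. Algebra} {\bf 328} (2011), 155--166.

\bibitem{HPPS} Z.~Halasi, K.~Podoski, L.~Pyber and E.~Szab\'o, On $p$-groups
with a maximal elementary abelian normal subgroup of rank $k$,
arXiv:2305.02037.

\bibitem{Ha} P.~Hall, On a theorem of Frobenius,
{\em Proc. London Math. Soc. (2)} {\bf 40} (1936), 468--501.

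\bibitem{He} M.~Herzog, Counting group elements of order $p$ modulo $p^2$,
{\em Proc. Amer. Math. Soc.} {\bf 66} (1977), 247--250.

\bibitem{I} I.~M.~Isaacs, {\em Character Theory of Finite Groups},
Academic Press, New York, 1976.

\bibitem{IOTY} H.~Ishihara, H.~Ochiai, Y.~Takegahara and T.~Yoshida,
$p$-divisibility of the number of solutions of $x^p=1$ in a symmetric group,
{\em Ann. Comb.} {\bf 5} (2001), 197--210.

\bibitem{KST} T.~Koda, M.~Sato and Y.~Takegahara, $2$-adic properties for the
numbers of involutions in the alternating groups,
{\em J. Algebra Appl.} {\bf 14} (2015), 1550052.

\bibitem{KM} C.~Krattenthaler and T.~W.~M\"uller, Truncated versions of Dwork's
lemma for exponentials of power series and $p$-divisibility of arithmetic
functions, {\em Adv. Math.} {\bf 283} (2015), 489--529.

\bibitem{K} A.~Kulakoff, \"Uber die Anzahl der eigentlichen Untergruppen und
der Elemente von gegebener Ordnung in $p$-Gruppen,
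{\em Math. Ann.} {\bf 104} (1931), 778--793.

\bibitem{L} T.~J.~Laffey, The minimum number of generators of a finite
$p$-group, {\em Bull. London Math. Soc.} {\bf 5} (1973), 288--290.

\bibitem{Y} T.~Yoshida, $|\Hom(A,G)|$,
{\em J. Algebra} {\bf 156} (1993), 125--156.

\end{thebibliography}
\end{document}
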